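\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}{Fact}
\newtheorem*{thmbis}{Theorem 1 bis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ka}{\mathfrak{a}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\supp}{\operatorname{supp}}

\title{Short proofs of bounded deviations and of the recurrence criterion for random walks on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected semisimple real Lie group with finite center. B\'enard proved that a Zariski-dense random walk on $G$ is close to a random Weyl chamber most of the time. In rank one, and under a first moment condition, he also proved that on every quotient $\Lambda\backslash G$ by a discrete subgroup the walk has the same recurrence type as the geodesic flow. We give short proofs of both theorems, with unchanged hypotheses and conclusions, by conjugating the walk into the centralizer of a Cartan subspace. We use neither renewal theory nor the Hopf--Tsuji--Sullivan theorem.
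\end{abstract}

\tableofcontents

\bigskip
{\small\noindent{\bf Mathematics Subject Classification:} 22E40, 37A40, 37H15, 60B15.

\noindent{\bf Key words:} Random walks, Weyl chambers, Geodesic flow, Conservativity.}

\section{Introduction}

This paper compares random walks on a semisimple Lie group with orbits of its diagonal subgroup. By the work of Furstenberg \cite{Fur}, Guivarc'h--Raugi \cite{GR85} and Gol'dsheid--Margulis \cite{GM}, a Zariski-dense walk converges to a random point of the flag variety. B\'enard \cite{Ben} showed that the walk also follows a Weyl chamber pointing in that direction, and obtained from this a recurrence criterion in infinite volume. Our purpose is to simplify the proofs of his two theorems.

Let $G$ be a connected semisimple real Lie group with finite center and $K$ a maximal compact subgroup. Let $\mu$ be a probability measure on $G$, and $\Gamma_\mu$ the group generated by its support. We always assume that $\Gamma_\mu$ is \emph{Zariski-dense}, meaning that $\Ad\Gamma_\mu$ is Zariski-dense in $\Ad G$. Put $B=G^{\N^\star}$, $\beta=\mu^{\otimes\N^\star}$ and $w_n(b)=b_1\cdots b_n$, with $w_0=e$. The first theorem has no moment assumption.

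\begin{theorem}[Bounded deviations, \cite{Ben}]\label{thA}
Let $d$ be a left-invariant metric defining the topology of $G$. There is a family of Weyl chambers $\mathcal C(b)\subseteq G/K$, $b\in B$, with the following property. Given $\varepsilon>0$, one can find $R>0$ such that, $\beta$-almost surely,
$$\liminf_{n\to\infty}\frac1n\,\sharp\{1\le i\le n:\ d(w_i(b),\mathcal C(b))\le R\}>1-\varepsilon .$$
\end{theorem}

Subsets of $G/K$ are identified here with their preimages in $G$. We also recover the sharper statement of \cite{Ben}, which specifies the point of $\mathcal C(b)$ that is close to $w_i(b)$.

\medskip
For the second theorem, suppose that $G$ is simple of rank one. Let $\Lambda$ be a discrete subgroup and $\lambda$ a Haar measure on $X=\Lambda\backslash G$. The \emph{geodesic flow} is $x\mapsto xa_t$, where $(a_t)_{t\in\R}$ is the exponential of a Cartan subspace orthogonal to the Lie algebra of $K$. The \emph{Green functions} of a compact set $F\subseteq X$ are
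$$\GG_\mu(x,F)=\sum_{n\ge0}\beta\{b:\ xw_n(b)\in F\},\qquad \GG(x,F)=\int_0^\infty 1_F(xa_t)\,dt .$$
The walk, or the flow, is \emph{recurrent} if for $\lambda$-almost every $x$ the forward trajectory of $x$ almost surely accumulates at $x$. It is \emph{transient} if for $\lambda$-almost every $x$ this trajectory almost surely leaves every compact set. It is \emph{ergodic} if $\Gamma_\mu$, respectively $(a_t)$, acts ergodically on $(X,\lambda)$.

\begin{theorem}[Recurrence criterion, \cite{Ben}]\label{thB}
Suppose that $G$ is simple of rank one and that $\int_G\log\|\Ad h\|\,d\mu(h)<\infty$. For every discrete subgroup $\Lambda$, one of the following holds on $X=\Lambda\backslash G$.
\begin{itemize}
\item[(i)] The $\mu$-walk and the geodesic flow are recurrent and ergodic.
\item[(ii)] They are transient, and all their Green functions are locally integrable.
\end{itemize}
\end{theorem}

In \cite{Ben}, Theorem \ref{thA} comes from an inequality, proved with highest weight representations, between the distance to a chamber and the distance to a flat. Recurrence in Theorem \ref{thB} is the delicate point: the walk must be near its limit ray when that ray returns to a compact set, and such returns may have density zero. This is handled there with Kesten's renewal theory \cite{Kes}, two constructions of stopping times, and a decoupling by auxiliary random flags. The dichotomy for the flow is taken from the theorem of Hopf, Tsuji, Sullivan and Kaimanovich \cite{Kai94}, through a computation with Poincar\'e series.

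We use none of these steps. Our starting point is an exact formula,
$$w_n(b)\,g(T^nb)\in g(b)\,a_{\tau_n(b)}M,$$
in which $T$ is the two-sided shift, $g$ is a measurable map to $G$, $\tau_n$ is a Birkhoff sum and $M$ is a compact group. Theorem \ref{thA} is read off at the times when $g(T^nb)$ is bounded. For recurrence, we assign to each step of the walk the geodesic segment $\{xg(b)a_t:\ \tau_n\le t\le\tau_{n+1}\}$. These segments cover a whole ray, so no return of the ray is missed, however rare the returns are. Integrating a positive function along them gives an integrable function with divergent Birkhoff sums, which forces recurrence. The transient case follows from two counting arguments.

\medskip
\noindent{\bf Earlier work.} Diagonalizing a cocycle by means of its forward and backward flags is a classical idea, going back to Oseledets' theorem. The form used here, and the contraction argument in Lemma \ref{chamber}, follow the proofs of simplicity of the Lyapunov spectrum by Guivarc'h--Raugi \cite{GR85} and Bader--Furman \cite{BF14,BF25}. Benoist--Quint \cite{BQ11} use a cocycle of this kind as the roof function of a suspension. The use of the shift on two-sided paths to track geodesics or flats appears in \cite{Kai00,Tio} and, more recently, in \cite{CFFT}. Kim--Zimmer \cite[Theorem 3.1]{KZ} obtain in this way an analogue of Theorem \ref{thA} for quasi-geodesic rays. Lemma \ref{flow} is a form of the convergence half of the Hopf--Tsuji--Sullivan theorem, of which Tukia \cite{Tuk} gave an elementary proof for Kleinian groups.

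Two ideas are retained from \cite{Ben}, and are proved again in full: ergodicity comes from Hopf's argument for a loxodromic element, and the Green functions are compared by bounding the occupation times of the Cartan projection. Our contribution is the direct passage from the diagonal form to the two theorems, chiefly Lemma \ref{rec}, together with the short treatment of transience.

\medskip
\noindent{\bf Organization of the paper.} Section \ref{secA} establishes the formula above and Theorem \ref{thA}. Section \ref{secB} proves Theorem \ref{thB}. Apart from standard Lie theory, comparison geometry and ergodic theory, we quote two results, stated as Facts \ref{boundary} and \ref{lox}.

\section{Diagonal form of the walk and bounded deviations}\label{secA}

\subsection{Notations and plan}

Fix a Cartan subspace $\ka$ of the Lie algebra $\mathfrak g$, orthogonal to the Lie algebra of $K$, and a closed Weyl chamber $\ka^+$. Write $a_t=\exp t$ for $t\in\ka$, $A=\exp\ka$ and $M=Z_K(A)$. Let $\mathfrak u$ and $\mathfrak u^-$ be the sums of the positive and of the negative root spaces $\mathfrak g_\alpha$, and $U$, $U^-$ the corresponding subgroups. The groups $P=MAU$ and $P^-=MAU^-$ intersect in $MA$. The flag varieties $\PP=G/P=K/M$ and $\PP^-=G/P^-$ have base points $\xi_0$ and $\xi_0^-$. The map $Y\mapsto\exp(Y)\xi_0$ identifies $\mathfrak u^-$ with the Zariski-open subset $U^-\xi_0$ of $\PP$, and $U^-P$ has full Haar measure in $G$.

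Give $\mathfrak g$ the $\Ad K$-invariant Euclidean norm defined by the Killing form and the Cartan involution. The Cartan projection $\kappa:G\to\ka^+$, defined by $h\in Ka_{\kappa(h)}K$, satisfies \cite[Lemma 2.3]{Kas}
\begin{equation}\label{lip}
\|\kappa(hh')-\kappa(h)\|\le\|\kappa(h')\| .
\end{equation}
We put $t_n=\kappa(w_n)$ and write $w_n=k_na_{t_n}l_n$ with $k_n,l_n\in K$.

We say that $t\to\infty$ \emph{regularly} in $\ka$ if $\alpha(t)\to+\infty$ for every positive root $\alpha$. In that case $a_{-t}ua_t\to e$ and $a_tva_{-t}\to e$, locally uniformly in $u\in U$ and $v\in U^-$. Also, for compact sets $Q\subseteq P$ and $V\subseteq U^-$,
\begin{equation}\label{contr}
\bigcup_{t\in\ka^+}a_{-t}Qa_t\quad\text{and}\quad\bigcup_{t\in\ka^+}a_tVa_{-t}\quad\text{are relatively compact.}
\end{equation}

From now on $B=G^{\Z}$ and $\beta=\mu^{\otimes\Z}$. This does not affect the theorems, which involve only the coordinates $b_i$ with $i\ge1$. The shift $T:(b_i)\mapsto(b_{i+1})$ is invertible, measure-preserving and ergodic.

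\medskip
{\bf The plan is as follows.} After recalling the boundary map, we conjugate the walk into $MA$ (Lemma \ref{diag}). We then check that the conjugated walk moves into the positive chamber (Lemma \ref{chamber}), and we apply Birkhoff's theorem.

\subsection{The limit flag}

The following result is \cite[Theorem 2.6]{GR85}. Its hypotheses follow from Zariski density by \cite{GM,GR89}; see also \cite[Proposition 10.1 and Lemma 4.6]{BQ16}. It needs no moment assumption.

\begin{fact}\label{boundary}
There is a unique $\mu$-stationary probability measure $\nu$ on $\PP$. It satisfies $\nu(hU^-\xi_0)=1$ for every $h\in G$. Almost surely, $w_n(b)\nu$ converges weakly to a Dirac mass $\delta_{\xi_b}$, and $\xi_b$ has law $\nu$.
\end{fact}

We note two consequences. First, $\supp\nu$ is Zariski-dense in $\PP$. Indeed, by stationarity its Zariski closure is stable under $\supp\mu$, hence under $G$.

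Second, for almost every $b$,
\begin{equation}\label{kn}
k_n\xi_0\to\xi_b\quad\text{along any subsequence on which }t_n\to\infty\text{ regularly.}
\end{equation}
To see this, extract further so that $k_n\to k$ and $l_n\to l$. Then $w_n\xi\to k\xi_0$ for all $\xi$ in the $\nu$-conull set $l^{-1}U^-\xi_0$. Thus $w_n\nu\to\delta_{k\xi_0}$, and $k\xi_0=\xi_b$.

\subsection{Conjugation formula}

Using a Borel section of $K\to\PP$, choose $k(b)\in K$, depending only on $\xi_b$, such that $k(b)\xi_0=\xi_b$.

\begin{lemma}\label{diag}
There are measurable maps $u:B\to U$ and $\tau:B\to\ka$ such that, setting $g(b)=k(b)u(b)$ and $\tau_n=\sum_{i=0}^{n-1}\tau\circ T^i$, we have almost surely, for all $n\ge0$,
\begin{equation}\label{main}
w_n(b)\,g(T^nb)\in g(b)\,a_{\tau_n(b)}M .
\end{equation}
\end{lemma}

\begin{proof}
Fact \ref{boundary}, applied to the walk $b_0^{-1}b_{-1}^{-1}\cdots b_{-n}^{-1}$ and to the chamber $-\ka^+$, gives a limit flag $\xi_b^-\in\PP^-$ independent of $\xi_b$. By the definition of the two limits,
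\begin{equation}\label{equiv}
(\xi_b^-,\xi_b)=b_1(\xi_{Tb}^-,\xi_{Tb}).
\end{equation}
Write $\xi_b^-=h\xi_0^-$. By independence and Fact \ref{boundary}, almost surely $\xi_b=hv\xi_0$ for some $v\in U^-$. So $hv$ sends $(\xi_0^-,\xi_0)$ to $(\xi_b^-,\xi_b)$. Since $hv\in k(b)P=k(b)UMA$, there is $u(b)\in U$ such that $g(b)=k(b)u(b)$ does the same. It is unique and measurable, because $u\mapsto u\xi_0^-$ is an embedding of $U$.

By \eqref{equiv}, the element $g(b)^{-1}b_1g(Tb)$ fixes $(\xi_0^-,\xi_0)$, so it lies in $a_{\tau(b)}M$ for a unique $\tau(b)\in\ka$. Multiplying these relations for $b,Tb,\dots,T^{n-1}b$ gives \eqref{main}.
\end{proof}

For a compact set $Q\subseteq G$, put $\mathcal N_Q(b)=\{n\ge1:\ g(T^nb)\in Q\}$. By Birkhoff's theorem this set almost surely has density $\beta(g\in Q)$, which is close to $1$ when $Q$ is large.

\begin{lemma}\label{chamber}
Almost surely, $\tau_n(b)\to\infty$ regularly as $n\to\infty$ in $\mathcal N_Q(b)$.
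\end{lemma}

\begin{proof}
Put $h_n=g(T^nb)^{-1}$. By \eqref{main}, $g(b)^{-1}w_n=z_nh_n$ with $z_n\in a_{\tau_n}M$, and therefore $z_nh_n\nu\to\delta_{\xi_0}$. If the lemma fails, there are a positive root $\alpha$, a constant $C$ and a subsequence along which $\alpha(\tau_n)\le C$ and $h_n\to h\in G$. For $r\ge0$, consider the open set
$$O_r=\{\exp(Y)\xi_0:\ Y\in\mathfrak u^-,\ \|Y_{-\alpha}\|>r\},$$
where $Y_{-\alpha}$ is the component of $Y$ in $\mathfrak g_{-\alpha}$. The set $O_0$ is nonempty and Zariski-open, so it meets the support of $h\nu$. Hence $h\nu(O_r)>0$ for some $r>0$. Now $\Ad z_n$ multiplies $\|Y_{-\alpha}\|$ by $e^{-\alpha(\tau_n)}$, so $z_nO_r\subseteq O_{r'}$ with $r'=re^{-C}$. As $O_{r'}$ misses a neighborhood of $\xi_0$, we reach the contradiction
\[
0<h\nu(O_r)\le\liminf h_n\nu(O_r)\le\liminf z_nh_n\nu(O_{r'})=0.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thA}}

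Theorem \ref{thA} follows from the next statement, with $\mathcal C(b)=k(b)\exp(\ka^+)K$ and $R=\max_{h\in\Omega}d(e,h)$. On the null set where $\xi_b$ is undefined, $\mathcal C(b)$ is arbitrary.

\begin{thmbis}
For every $\varepsilon>0$ there is a compact set $\Omega\subseteq G$ such that, almost surely, the set of $n$ with $w_n(b)\in k(b)a_{t_n(b)}\Omega$ has lower density greater than $1-\varepsilon$. If the Cartan decompositions are chosen so that $k_n(b)$ converges, then $k(b)$ may be replaced by its limit $k_\infty(b)$.
\end{thmbis}

\begin{proof}
Choose a compact set $Q$ with $\beta(g\in Q)>\max(1-\varepsilon,0)$, and a compact neighborhood $Q_0$ of $e$. For all large $n\in\mathcal N_Q(b)$, Lemma \ref{chamber} gives $\tau_n\in\ka^+$ and $a_{-\tau_n}u(b)a_{\tau_n}\in Q_0$. Then \eqref{main} yields
$$w_n\in k(b)\,a_{\tau_n}\,Q_0MQ^{-1}.$$
By \eqref{lip}, $\|t_n-\tau_n\|$ is at most the maximum $C$ of $\|\kappa\|$ on $Q_0MQ^{-1}$. So the set $\Omega=M\{a_t:\|t\|\le C\}Q_0MQ^{-1}$ has the required property.

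In particular $t_n\to\infty$ regularly along $\mathcal N_Q(b)$, so $k_\infty(b)\in k(b)M$ by \eqref{kn}. Since $M$ commutes with $A$ and $M\Omega=\Omega$, the last assertion follows.
\end{proof}

\section{Recurrence and transience in rank one}\label{secB}

In this section $G$ is simple of rank one. Let $o$ be the base point of $G/K$. Scale the symmetric metric so that its curvature is at most $-1$, and identify $(\ka,\ka^+)$ with $(\R,\R_+)$ so that $\kappa(h)=d(o,ho)$. The alternative in Theorem \ref{thB} is decided by the Borel set
$$D=\{x\in X:\ xa_t\text{ leaves every compact set as }t\to+\infty\}.$$
Indeed, the theorem is the conjunction of the next two propositions.

\begin{proposition}\label{P1}
If $\lambda(D)=0$ and $\mu$ has a finite first moment, then the walk and the flow are recurrent and ergodic.
\end{proposition}

\begin{proposition}\label{P2}
If $\lambda(D)>0$, then the walk and the flow are transient and have locally integrable Green functions. No moment assumption is needed.
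\end{proposition}

\subsection{Recurrence and ergodicity}

We work under the assumptions of Proposition \ref{P1}. Give $X$ the quotient of a left-invariant Riemannian metric on $G$. Fix a function $\rho>0$ on $X$ which is Lipschitz, right $K$-invariant and of integral $1$. One is obtained by summing, with small enough coefficients, a sequence of smooth $K$-invariant bump functions. If $x\notin D$, the orbit $xa_t$ enters some compact set at arbitrarily large times, so
\begin{equation}\label{div}
\int_0^\infty\rho(xa_t)\,dt=\infty\qquad\text{and}\qquad\sum_{n\ge0}\rho(xa_{nc})=\infty\quad\text{for all }c>0 .
\end{equation}

We shall use \emph{Hopf's criterion}: an invertible measure-preserving map $S$ of a $\sigma$-finite space is conservative if some integrable $q\ge0$ satisfies $\sum_{n\ge0}q\circ S^n=\infty$ almost everywhere. Indeed, if the sets $S^nW$ are pairwise disjoint, then $\int_W\sum_n q\circ S^n\le\int q<\infty$, so $W$ is null. Under a conservative map, almost every point of a measurable set returns to that set infinitely often \cite[Section 1.1]{Aar}.

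\subsubsection{Recurrence}

\begin{lemma}\label{rec}
The $\mu$-walk is recurrent.
\end{lemma}

\begin{proof}
We first check that $\tau^+=\max(\tau,0)$ is integrable. Let $\alpha$ be the largest root. The group $U$ acts trivially on $\mathfrak g_\alpha$, and $M$ acts on it by isometries. By \eqref{main}, $k(b)^{-1}b_1k(Tb)\in Ua_{\tau(b)}MU$, so this element multiplies norms in $\mathfrak g_\alpha$ by $e^{\alpha(\tau(b))}$. Hence $\alpha(\tau(b))\le\log\|\Ad b_1\|$, and $\tau^+\in L^1(\beta)$.

The invertible map $S(b,x)=(Tb,xb_1)$ preserves $\beta\otimes\lambda$. Define
$$q(b,x)=\int_0^{\tau^+(b)}\rho\big(xg(b)a_t\big)\,dt .$$
Since $\lambda$ is $G$-invariant, $\int q\,d\beta\,d\lambda=\int\tau^+d\beta<\infty$. By \eqref{main} and the $M$-invariance of $\rho$,
$$q\big(S^n(b,x)\big)=\int_0^{\tau^+(T^nb)}\rho\big(xw_n(b)g(T^nb)a_t\big)\,dt=\int_{[\tau_n(b),\,\tau_{n+1}(b)]}\rho\big(xg(b)a_t\big)\,dt,$$
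where the interval is empty if $\tau_{n+1}<\tau_n$. We have $\tau_0=0$, and $\sup_n\tau_n=+\infty$ almost surely by Lemma \ref{chamber}. So these intervals cover $\R_+$, and
$$\sum_{n\ge0}q\big(S^n(b,x)\big)\ \ge\ \int_0^\infty\rho\big(xg(b)a_t\big)\,dt .$$
For fixed $b$, almost every $x$ satisfies $xg(b)\notin D$, and then the right-hand side is infinite by \eqref{div}. Thus $S$ is conservative. Applying this to the sets $B\times O$, with $O$ in a countable basis of $X$, we see that $xw_n(b)$ accumulates at $x$ for almost every $(b,x)$.
\end{proof}

\subsubsection{Ergodicity}

We need the existence of loxodromic elements; see \cite{BL} or \cite[Chapter 6]{BQ16}.

\begin{fact}\label{lox}
A Zariski-dense subgroup of $G$ contains a conjugate of some $a_cm$ with $c>0$ and $m\in M$.
\end{fact}

\begin{lemma}\label{hopf}
For $c>0$ and $m\in M$, the element $h=a_cm$ acts conservatively and ergodically on $X$.
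\end{lemma}

\begin{proof}
We have $\rho(xh^n)=\rho(xa_{nc})$, so \eqref{div} and Hopf's criterion show that $h$ is conservative, and hence so is $h^{-1}$. The rest is Hopf's argument. Let $\mathcal I$ be the $\sigma$-algebra of $h$-invariant sets, and let $f$ be Lipschitz with compact support. By the ratio ergodic theorem \cite[2.2.5]{Aar}, for both choices of sign and almost every $x$,
$$\frac{\sum_{i=0}^{n}f(xh^{\pm i})}{\sum_{i=0}^{n}\rho(xh^{\pm i})}\longrightarrow f^*(x),\qquad\text{where } f^*=\mathbb E_{\rho\lambda}(f/\rho\mid\mathcal I),$$
and the denominators diverge. For $u\in U$, the distances $d(xuh^i,xh^i)\le d(h^{-i}uh^i,e)$ decay exponentially. Replacing $x$ by $xu$ thus changes both forward sums by a bounded amount, so $f^*(xu)=f^*(x)$ almost everywhere. The backward sums give the same for $u\in U^-$. As $U$ and $U^-$ generate $G$, the function $f^*$ is almost everywhere constant. The functions $f/\rho$ are dense in $L^1(\rho\lambda)$, so $\mathcal I$ is trivial.
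\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Lemma \ref{hopf} with $h=a_1$ shows that the flow is recurrent and ergodic. The walk is recurrent by Lemma \ref{rec}. It is ergodic because, by Fact \ref{lox} and Lemma \ref{hopf}, some element of $\Gamma_\mu$ acts ergodically.
\end{proof}

\subsection{Transience}

Proposition \ref{P2} rests on one estimate for the flow on $X$ and one for the walk on $G$.

\begin{lemma}\label{flow}
If $\lambda(D)>0$, then $\int_0^\infty\lambda(Ea_t\cap F)\,dt<\infty$ for all compact sets $E,F\subseteq X$.
\end{lemma}

\begin{lemma}\label{count}
There is an integer $N$ such that $\sum_{n\ge0}\beta(t_n\in I)\le2N$ for every interval $I$ of length $1$.
\end{lemma}

We deduce the proposition first.

\begin{proof}[Proof of Proposition \ref{P2}]
The integral in Lemma \ref{flow} equals $\int_E\GG(x,F)\,d\lambda(x)$, so the Green functions of the flow are locally integrable. For the walk, enlarge $E$ and $F$ to make them $K$-invariant, and put $F'=\bigcup_{0\le s\le1}Fa_s$. Then
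$$\lambda(Ew_n\cap F)=\lambda(Ea_{t_n}\cap F)\le\int_{t_n}^{t_n+1}\lambda(Ea_t\cap F')\,dt .$$
Taking expectations and summing over $n$, we get from the two lemmas
$$\int_E\GG_\mu(x,F)\,d\lambda(x)\le\int_0^\infty\lambda(Ea_t\cap F')\sum_{n\ge0}\beta\big(t_n\in[t-1,t]\big)\,dt<\infty .$$
By exhausting $X$, it follows that for almost every $x$ both Green functions are finite for all compact sets. For such $x$, the walk almost surely visits each compact set $F$ finitely often. The orbit $xa_t$ cannot visit $F$ at arbitrarily large times either, since this would give $\GG(x,F')=\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow}]
We replace $F$ by a set in which every orbit spends a bounded time. By Egorov's theorem, $D$ contains a compact set $W$ of positive measure which diverges uniformly: any given compact set is disjoint from $Wa_t$ for all large $t$.

For compact sets $V\subseteq U^-$ and $Q\subseteq P$, put
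$$\psi(x)=\int_{VQ}1_W(xh)\,dh ,$$
where $dh$ is a Haar measure on $G$. The function $\psi$ is continuous, being the convolution of a bounded function with an integrable one. As $V$ and $Q$ exhaust $U^-$ and $P$, it increases at every point to $\int_G1_W(xh)\,dh>0$, because $U^-P$ is conull. Since $F$ is compact, we can fix $V$, $Q$ and $c>0$ such that $\psi\ge c$ on $F$.

By \eqref{contr}, some compact set $E'$ contains $Ea_tVa_{-t}$ for all $t\ge0$. Put $W'=WQ^{-1}$. For $h=vp$ with $v\in V$ and $p\in Q$, we have
$$\lambda(Ea_th\cap W)=\lambda(Ea_tv\cap Wp^{-1})\le\lambda(E'a_t\cap W').$$
Therefore
\begin{equation}\label{compare}
c\,\lambda(Ea_t\cap F)\le\int_{Ea_t}\psi\,d\lambda=\int_{VQ}\lambda(Ea_th\cap W)\,dh\le\operatorname{vol}(VQ)\,\lambda(E'a_t\cap W').
\end{equation}
The compact set $W'$ also diverges uniformly, by \eqref{contr} and the identity $W'a_t=Wa_t(a_{-t}Q^{-1}a_t)$. So there is $L$ such that $W'a_t\cap W'=\emptyset$ for $t>L$, and every orbit spends a time at most $L$ in $W'$. Hence $\int_0^\infty\lambda(E'a_t\cap W')\,dt\le L\,\lambda(E')$, and \eqref{compare} finishes the proof.
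\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
Identify $\PP=K/M$ with the sphere of directions at $o$, so that $k_n\xi_0$ is the direction of $w_no$. In rank one the complement of $U^-\xi_0$ is a point, so $\nu$ has no atoms by Fact \ref{boundary}. Since $w_n\nu$ tends to a Dirac mass, $(w_n)$ has no limit point in $G$. Thus, almost surely, $t_n\to+\infty$, and $k_n\xi_0\to\xi_b$ by \eqref{kn}.

Choose $\theta>0$ such that every ball of angular radius $2\theta$ has $\nu$-measure at most $1/4$. As the curvature is at most $-1$, there is $C>0$ such that
$$d(y,z)\ge d(y,o)+d(o,z)-C$$
whenever $y$ and $z$ make an angle at least $\theta$ at $o$. Choose $N\ge1$ such that, with probability at least $3/4$, every $m\ge N$ satisfies $t_m>C+1$ and $\angle(k_m\xi_0,\xi_b)\le\theta$. Given $h\in G\smallsetminus K$, the direction of $h^{-1}o$ makes an angle at least $2\theta$ with $\xi_b$, with probability at least $3/4$. Taking $y=h^{-1}o$ and $z=w_mo$ on the intersection of these two events, we obtain
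\begin{equation}\label{escape}
\beta\{\kappa(hw_m)>\kappa(h)+1\text{ for all }m\ge N\}\ge1/2 .
\end{equation}
This also holds for $h\in K$, by the choice of $N$.

Let $A_n$ be the event that $t_{n+m}>t_n+1$ for all $m\ge N$. By \eqref{escape} and the independence of the increments, $A_n$ has conditional probability at least $1/2$ given $w_n$. If $t_n\in I$ and $A_n$ occurs, then $t_j\notin I$ for all $j\ge n+N$. So each $b$ belongs to at most $N$ of the events $\{t_n\in I\}\cap A_n$, and
\[
\sum_{n\ge0}\beta(t_n\in I)\le2\sum_{n\ge0}\beta\big(\{t_n\in I\}\cap A_n\big)\le2N.\qedhere
\]
\end{proof}

\end{document}
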